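# The sharp constant in the Cassels–Montgomery inequality on compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandolini, Gariboldi and Gigante proved the Cassels–Montgomery inequality on closed Riemannian manifolds, with an unspecified constant depending on the manifold. We show that the best constant converges, at a power rate, to a number $\gamma_d$ that depends only on the dimension. The same holds for Neumann eigenfunctions on manifolds with boundary. We evaluate $\gamma_d$ for $d=1,2,8,24$. In these dimensions we also find the asymptotic minimum of the Cassels–Montgomery sum over all $N$-point sets, uniformly in the spectral cutoff.

## 1. Introduction

Let $M$ be a smooth compact connected $d$-dimensional Riemannian manifold, scaled to have volume $1$. We allow a smooth boundary, on which we impose the Neumann condition. Let $\varphi_0=1,\varphi_1,\dots$ be an orthonormal eigenbasis of the positive Laplacian, with $\Delta\varphi_m=\lambda_m^2\varphi_m$ and $0=\lambda_0<\lambda_1\le\cdots$.

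A *configuration* is a nonzero finite sum $\nu=\sum_j a_j\delta_{x_j}$ with distinct points $x_j$ and weights $a_j>0$. Put
$$
|\nu|=\sum_j a_j,\qquad D(\nu)=\sum_j a_j^2,\qquad S_X(\nu)=\sum_{m=0}^X\Big|\sum_j a_j\varphi_m(x_j)\Big|^2 .
$$
For an integer $X\ge1$, the best constant in the Cassels–Montgomery inequality is
$$
\kappa_X(M)=\inf_\nu\frac{S_X(\nu)}{X\,D(\nu)}.
$$
Allowing repeated points does not change this infimum, because merging them increases $\sum a_j^2$. The term $m=0$ gives the trivial bound $S_X(\nu)\ge|\nu|^2$.

### Previous results

Cassels [Ca] and Montgomery [Mo] proved the inequality on tori. For closed manifolds, Bilyk, Dai and Steinerberger [BDS] proved $\kappa_X(M)\ge c(M)(\log X)^{-d/2}$. Brandolini, Gariboldi and Gigante [BGG] removed the logarithm:
$$
S_X(\nu)\ge\max\{c(M)\,X\,D(\nu),\ |\nu|^2\}. \tag{1}
$$
A streamlined proof is in [GG]. To my knowledge, (1) is the best result known on general manifolds.

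Both proofs use an almost positive Fejér-type kernel with multiplier $\psi*\psi$, where $\psi$ is supported in the ball of radius $1/2$ and $\|\psi\|_2=1$. By Cauchy–Schwarz, the diagonal of such a kernel is at most $(2^{-d}+o(1))X$. Tracking constants in these proofs therefore cannot give more than $2^{-d}$.

A related result is due to Steinerberger [St]. On a closed manifold, a positive $N$-point quadrature rule that is exact on $\varphi_0,\dots,\varphi_X$ satisfies
$$
X\le(c_d+o(1))N,\qquad c_d=\frac{(d/2+1)^{d/2+1}}{\Gamma(d/2+1)}. \tag{2}
$$

### New results

Let $\omega_d$ be the volume of the unit ball. For a configuration $\sigma$ in $\mathbb R^d$, let $\widehat\sigma(\xi)=\int e^{-ix\cdot\xi}\,d\sigma(x)$. Define
$$
\gamma_d=\inf_\sigma\ \frac1{\omega_dD(\sigma)}\int_{|\xi|\le1}|\widehat\sigma(\xi)|^2\,d\xi .
$$

**Theorem 1 (the sharp constant is universal).** Let $\theta=2/3$ if $M$ is closed, and $\theta=1/4$ if $M$ has a boundary. For every $\varepsilon>0$ there is $C=C(M,\varepsilon)$ such that
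$$
|\kappa_X(M)-\gamma_d|\le C X^{-\theta/d+\varepsilon}\qquad(X\ge1).
$$
Thus, for all points $x_j\in M$ and positive weights $a_j$,
$$
\sum_{m=0}^X\Big|\sum_j a_j\varphi_m(x_j)\Big|^2\ge\max\Big\{\big(\gamma_d-CX^{-\theta/d+\varepsilon}\big)X\sum_j a_j^2,\ \Big(\sum_j a_j\Big)^2\Big\},
$$
and the leading constant $\gamma_d$ is optimal on every $M$.

Let $\mathrm{Lat}_d$ be the greatest density of a lattice sphere packing in $\mathbb R^d$. Let $\mathrm{LP}_d$ be the Cohn–Elkies bound [CE]:
$$
\mathrm{LP}_d=\inf_f\ 2^{-d}\omega_d\,\frac{f(0)}{\int f}.
$$
The infimum is over real, even, continuous $f$ with $f,\widehat f\in L^1$, $\widehat f\ge0$, $\int f>0$, and $f\le0$ outside the unit ball. Put $\beta_d=2^{-d}/\mathrm{Lat}_d$.

**Theorem 2 (its value).** For every $d$ we have $0<2^{-d}/\mathrm{LP}_d\le\gamma_d\le\beta_d$. Consequently
$$
\gamma_1=\frac12,\qquad\gamma_2=\frac{\sqrt3}{2\pi},\qquad\gamma_8=\frac3{2\pi^4},\qquad\gamma_{24}=\frac{12!}{(4\pi)^{12}},
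$$
and $\gamma_d\ge2^{-(0.401+o(1))d}$ as $d\to\infty$.

The equality $\gamma_2=\beta_2$ uses the recent preprint [O]. Without it, the proof gives $0.2724<\gamma_2\le\sqrt3/(2\pi)=0.2756\ldots$. Nothing else depends on [O].

Theorems 1 and 2 contain (1), extend it to manifolds with boundary, and beat the Fejér constant $2^{-d}$ by a factor exponential in $d$. The next theorem shows that in the four special dimensions the whole maximum is sharp, for every relative size of $N$ and $X$, even with equal weights.

**Theorem 3 (equal weights).** Let
$$
\mathfrak m(N,X)=\min_{x_1,\dots,x_N\in M}\ \sum_{m=0}^X\Big|\sum_{j=1}^N\varphi_m(x_j)\Big|^2 .
$$
As $N\to\infty$, uniformly in $X\ge1$,
$$
(1-o(1))\max\{\gamma_dXN,N^2\}\le\mathfrak m(N,X)\le(1+o(1))\max\{\beta_dXN,N^2\}.
$$
In particular, $\mathfrak m(N,X)\sim\max\{\gamma_dXN,N^2\}$ for $d\in\{1,2,8,24\}$.

Finally, define the quadrature error
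$$
\operatorname{err}_X(\nu)=\Big(\sum_{m=0}^X\Big|\int\varphi_m\,d\nu-\int\varphi_m\,d\mathrm{vol}\Big|^2\Big)^{1/2}.
$$

**Theorem 4 (quadrature).**

(a) If configurations $\nu_X$ satisfy $\operatorname{err}_X(\nu_X)\to0$, then $\nu_X$ has at least $(\gamma_d-o(1))X$ points.

(b) Let $M$ be closed and $\varepsilon>0$. For all large $X$ there are configurations $\nu_X$ with at most $(\beta_d+\varepsilon)X$ points such that $\operatorname{err}_X(\nu_X)=O(X^{-K})$ for every $K$.

Part (a) replaces $c_d$ in (2) by $1/\gamma_d$. In the following table, smaller is better.

| $d$ | $1$ | $2$ | $8$ | $24$ | $d\to\infty$ |
|---|---|---|---|---|---|
| Fejér method, $2^d$ | $2$ | $4$ | $256$ | $1.68\cdot10^7$ | $2^d$ |
| $c_d$ from [St] | $2.07$ | $4$ | $130.2$ | $6.32\cdot10^5$ | $2^{(0.721\ldots+o(1))d}$ |
| $1/\gamma_d$ | $2$ | $3.63$ | $64.9$ | $3.24\cdot10^4$ | $\le2^{(0.401+o(1))d}$ |

I do not evaluate $\gamma_d$ in the other dimensions, and I do not claim that the rules in (b) can be made exact.

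### Method and credit

The Euclidean linear programming argument in Theorem 2 is known. Gorbachev and Tikhonov [GT] used it for Wiener's problem on positive definite functions, and by periodization it also applies to flat tori. Related bounds are known for exact cubature on spheres; see [Y], [CY], and the work of Gorbachev discussed in [H]. Packing bounds also appear for stealthy point processes [CCV] and for polynomial sampling on convex bodies [H].

The new step is a two-sided comparison, with no asymptotic loss, between an arbitrary manifold and $\mathbb R^d$. It needs no positive kernel on $M$. If $\chi_i\ge0$ and $\sum\chi_i^2=1$, then the measures $\chi_i\nu$ are still positive and $\sum D(\chi_i\nu)=D(\nu)$. We apply the optimal Euclidean inequality to each of them. This partition is borrowed from IMS localization [CFKS], and the boundary case uses the argument behind the Davis–Kahan theorem [DK].

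### Notation and standard facts

Put $W(\Lambda)=(2\pi)^{-d}\omega_d\Lambda^d$. Let $V_X=\operatorname{span}\{\varphi_0,\dots,\varphi_X\}$, and let $P$ be the orthogonal projection onto $V_X$. Then $S_X(\nu)^{1/2}$ is the norm of the functional $u\mapsto\int u\,d\nu$ on $V_X\subset L^2(M)$.

Weyl's law with remainder [SV, §1.2] gives
$$
X=W(\lambda_X)\big(1+O(\lambda_X^{-1})\big). \tag{3}
$$
Elliptic regularity, for closed manifolds or the Neumann problem, and Sobolev embedding give
$$
\|u\|_{H^s}\le C_s(1+\lambda_X)^s\|u\|_2\quad(u\in V_X),\qquad\|\varphi_m\|_\infty\le C(1+\lambda_m)^d. \tag{4}
$$

Throughout, $\eta\in(0,1/4)$ is fixed and arbitrarily small. Constants may depend on $M$ and $\eta$, but never on $X$ or on a configuration.

## 2. The Euclidean problem

For a finite positive measure $\sigma$ on $\mathbb R^d$, set
$$
E_\Lambda(\sigma)=(2\pi)^{-d}\int_{|\xi|\le\Lambda}|\widehat\sigma(\xi)|^2d\xi .
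$$
Let $PW_\Lambda$ be the space of $L^2$ functions whose Fourier transform is supported in $\{|\xi|\le\Lambda\}$. By Plancherel, $E_\Lambda(\sigma)^{1/2}$ is the norm of $F\mapsto\int F\,d\sigma$ on $PW_\Lambda$. By dilation, for every $\Lambda>0$,
$$
\inf_\sigma\frac{E_\Lambda(\sigma)}{D(\sigma)}=\gamma_dW(\Lambda), \tag{5}
$$
where $\sigma$ ranges over configurations.

The first lemma is the classical Fejér kernel argument of Wiener.

**Lemma 5.** Let $I$ range over the cubes $\Lambda^{-1}(k+[0,1)^d)$, $k\in\mathbb Z^d$. Then, for $t\ge1$,
$$
\Lambda^d\sum_I\sigma(I)^2\le C_dE_\Lambda(\sigma),\qquad E_{t\Lambda}(\sigma)\le C_dt^dE_\Lambda(\sigma).
$$

*Proof.* By scaling, take $\Lambda=1$. The function $f(\xi)=\prod_k(1-\sqrt d\,|\xi_k|)_+$ lies between $0$ and the indicator of the unit ball. Its transform is nonnegative, and is bounded below by a positive constant on $[-1,1]^d$. Hence
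$$
(2\pi)^dE_1(\sigma)\ge\int f|\widehat\sigma|^2=\iint\widehat f(x-y)\,d\sigma(x)\,d\sigma(y)\ge c\sum_I\sigma(I)^2 .
$$
Translating $f$ multiplies $\widehat f$ by a function of modulus one. Therefore $\int f(\cdot-\zeta)|\widehat\sigma|^2\le\int f|\widehat\sigma|^2$ for every $\zeta$. The second claim follows by covering the ball of radius $t$ with $O(t^d)$ translates of $\{f\ge2^{-d}\}$. ∎

**Lemma 6 (small almost minimizers).** For every $R\ge1$ there is a configuration $\sigma'$ in $\{|x|\le R\}$ with
$$
E_1(\sigma')\le(\gamma_d+CR^{-1+\eta})\,W(1)D(\sigma').
$$

*Proof.* Put $\delta=R^{-1+\eta}$. By (5), choose $\sigma$ with $E_{1+\delta}(\sigma)\le(\gamma_d+\delta)W(1+\delta)D(\sigma)$.

Fix a smooth $\chi\ge0$ supported in the unit ball with $\|\chi\|_2=1$. Let $\chi_z(x)=R^{-d/2}\chi((x-z)/R)$, and let $k$ be the probability density $k(\zeta)=(2\pi)^{-d}R^d|\widehat\chi(R\zeta)|^2$. By Plancherel,
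$$
\int D(\chi_z\sigma)\,dz=D(\sigma),\qquad\int|\widehat{\chi_z\sigma}(\xi)|^2dz=\int k(\zeta)|\widehat\sigma(\xi-\zeta)|^2d\zeta .
$$
Lemma 5 now gives
$$
\int E_1(\chi_z\sigma)\,dz\le\int k(\zeta)E_{1+|\zeta|}(\sigma)\,d\zeta\le E_{1+\delta}(\sigma)\Big(1+C\int_{|\zeta|>\delta}k(\zeta)(1+|\zeta|)^dd\zeta\Big).
$$
The last integral is $O(R^{-1})$, because $R\delta=R^\eta$ and $\widehat\chi$ decays rapidly. Thus
$$
\int E_1(\chi_z\sigma)\,dz\le(\gamma_d+C\delta)W(1)\int D(\chi_z\sigma)\,dz .
$$
So some nonzero $\chi_z\sigma$ satisfies the required inequality. Translate it by $-z$. ∎

Let $\mathcal L^\perp$ be a densest packing lattice, scaled to have minimal distance $1$. Put
$$
\mathcal L=\{x:x\cdot\xi\in2\pi\mathbb Z\text{ for all }\xi\in\mathcal L^\perp\},\qquad\mathcal L_\ell=\ell^{-1}\mathcal L .
$$
The covolume of $\mathcal L^\perp$ is $\omega_d\beta_d$. Hence $\mathcal L_\ell$ has $\beta_dW(\ell)$ points per unit volume.

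**Lemma 7.** Let $\sigma_{N,\ell}$ be the counting measure on $N$ points of $\mathcal L_\ell$ nearest to the origin. For fixed $0<t<1$, as $N\to\infty$ and uniformly in $\ell$,
$$
E_{t\ell}(\sigma_{N,\ell})=(1+o(1))\,\beta_dW(\ell)N .
$$

*Proof.* By scaling, take $\ell=1$, and let $A_N$ be the support. The function $|\widehat\sigma_{N,1}|^2/N$ is a probability density for normalized Haar measure on $\mathbb R^d/\mathcal L^\perp$. Its Fourier coefficient at $x\in\mathcal L$ is $\#(A_N\cap(A_N+x))/N$, which tends to $1$. So these probability measures converge weakly to $\delta_0$.

The ratio $E_t(\sigma_{N,1})/(\beta_dW(1)N)$ is the integral, against this probability measure, of
$$
\xi\mapsto\#\{k\in\mathcal L^\perp:|\xi+k|\le t\}.
$$
This function is bounded and equals $1$ near $0$. Hence the ratio tends to $1$. ∎

**Proof of Theorem 2.** Lemma 7 and (5) give $\gamma_d\le t^{-d}\beta_d$ for all $t<1$. So $\gamma_d\le\beta_d$.

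Let $f$ be admissible for $\mathrm{LP}_d$. Since $\widehat f\ge0$, we have $f\le f(0)\mathbf 1_{\{|\xi|\le1\}}$. Therefore
$$
f(0)\int_{|\xi|\le1}|\widehat\sigma|^2\ge\int f|\widehat\sigma|^2=\sum_{j,k}a_ja_k\widehat f(x_j-x_k)\ge D(\sigma)\int f .
$$
This proves $\gamma_d\ge2^{-d}/\mathrm{LP}_d$.

The equality $\mathrm{LP}_d=\mathrm{Lat}_d$ holds in the following cases, which give the four stated values.

- For $d=1$ the common value is $1$; take $f=(1-|\xi|)_+$.
- For $d=8$ it is $\pi^4/384$ [V].
- For $d=24$ it is $\pi^{12}/12!$ [CKMRV].
- For $d=2$ it is $\pi/(2\sqrt3)$. Indeed, [O] constructs an admissible radial Schwartz function with $\int f=1$ and $f(0)=2/\sqrt3$.

Cohn and Zhao [CZ] proved $\mathrm{LP}_d\le2^{-(0.599+o(1))d}$, which gives the last claim. ∎

Independently of [O], [CE, §6] gives $\mathrm{LP}_2\le j^2/16$, where $j=3.8317\ldots$ is the first positive zero of $J_1$. Hence $\gamma_2\ge4/j^2>0.2724$.

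## 3. Frequency separation and the upper bound in Theorem 1

If $M$ has a boundary, regard it as a domain in a closed Riemannian manifold. There is $r_0\in(0,1]$ such that, in normal coordinates at any $p\in M$ and for $|x|\le2r_0$,
$$
g^{jk}(x)=\delta_{jk}+O(|x|^2),\qquad\partial g^{jk}(x)=O(|x|),\qquad d\mathrm{vol}=\rho\,dx,\quad\rho=1+O(|x|^2).
$$
These estimates, and bounds for all derivatives of $g^{jk}$ and $\rho^{\pm1}$, are uniform in $p$.

For $r\le r_0$, an *$r$-bump* is a smooth function $b$ supported in $\{|x|<2r\}$ in such a chart, with support in the interior of $M$, and with $|\partial^\alpha b|\le A_\alpha r^{-|\alpha|}$ for all $\alpha$. Fourier transforms of functions supported in a chart are taken in that chart.

**Lemma 8.** There is $C_0=C_0(M)$ with the following property. Let $b$ be an $r$-bump, let $C_0r^2\le\delta\le1/2$, and put $L=\max\{\lambda_m,|\xi|\}$. Suppose that
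$$
L\ge1,\qquad\big|\lambda_m-|\xi|\big|\ge\delta L,\qquad r\delta L\ge L^\eta .
$$
Then $|\widehat{b\varphi_m}(\xi)|\le C_KL^{-K}$ for every $K$, where $C_K$ depends only on $K$, $M$, $\eta$ and the $A_\alpha$.

*Proof.* Put $q(x)=\sum g^{jk}(x)\xi_j\xi_k-\lambda_m^2$. We have $|q(0)|\ge\delta L^2$. On $\{|x|<2r\}$, for all $\alpha$,
$$
|\partial^\alpha(q-q(0))|\le C_\alpha r^{2-|\alpha|}L^2 .
$$
If $C_0$ is large, it follows that $|q|\ge\delta L^2/2$ and
$$
|\partial^\alpha(1/q)|\le C_\alpha(\delta L^2)^{-1}r^{-|\alpha|}. \tag{6}
$$

For an $r$-bump $v$,
$$
(\Delta-\lambda_m^2)(e^{-ix\cdot\xi}v)=e^{-ix\cdot\xi}(qv+\mathcal Rv),
$$
where
$$
\mathcal Rv=\Delta v+2i\sum g^{jk}\xi_j\partial_kv-i\,\Delta(x\cdot\xi)\,v .
$$
Let $\mathcal I(v)=\int e^{-ix\cdot\xi}v\varphi_m\,d\mathrm{vol}$. Green's formula gives $\mathcal I(qv+\mathcal Rv)=0$. Applying this to $v/q$ gives
$$
\mathcal I(v)=-\mathcal I(\mathcal R(v/q)).
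$$
Since $rL\ge1$, we have $r^{-2}+L/r+L\le3L/r$. By (6), $\mathcal R(v/q)$ is therefore $(r\delta L)^{-1}$ times an $r$-bump, whose constants depend only on $M$ and those of $v$.

Start with $v=b/\rho$ and iterate $n$ times. Since $|\mathcal I(w)|\le\|w\|_\infty$ for every $w$, we obtain
$$
|\widehat{b\varphi_m}(\xi)|\le C_n(r\delta L)^{-n}\le C_nL^{-\eta n}.\qquad∎
$$

Note that if $r\delta L\ge L^\eta$ holds for $L=\lambda_X$, then it holds for all $L\ge\lambda_X$.

**Lemma 9.** Let $\lambda=\lambda_X\ge1$, $C_0r^2\le\delta\le1/2$, $r\delta\lambda\ge\lambda^\eta$, and $\Lambda=\lambda/(1-\delta)$. Let $b_1,\dots,b_J$ be $r$-bumps with disjoint supports and $0\le b_i\le1$. Let $\sigma_i$ be a configuration supported in $\{b_i=1\}$, viewed both on $M$ and in the chart of $b_i$. Then
$$
S_X\Big(\sum_i\sigma_i\Big)\le(1+C_1r^2+C_2\lambda^{-1})\sum_iE_\Lambda(\sigma_i).
$$
Here $C_1$ depends only on $M$, while $C_2$ also depends on $J$, $\eta$ and the bump constants.

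*Proof.* Let $u\in V_X$ with $\|u\|_2=1$. Let $F_i$ be the orthogonal projection of $b_iu\in L^2(\mathbb R^d)$ onto $PW_\Lambda$. Since the supports are disjoint and $\rho=1+O(r^2)$, we have $\sum\|F_i\|_2^2\le1+Cr^2$.

For $|\xi|>\Lambda$, Lemma 8 applies to every $m\le X$. It gives $|\widehat{b_iu}(\xi)|\le C_K\sqrt{X+1}\,|\xi|^{-K}$. By (3) and Fourier inversion, $\|b_iu-F_i\|_\infty\le C'\lambda^{-1}$. Hence
$$
\Big|\sum_i\int u\,d\sigma_i\Big|\le(1+Cr^2)\Big(\sum_iE_\Lambda(\sigma_i)\Big)^{1/2}+C'\lambda^{-1}\sum_i|\sigma_i| .
$$
The support of $\sigma_i$ meets $O(\Lambda^d)$ of the cubes in Lemma 5. That lemma and Cauchy–Schwarz give $|\sigma_i|^2\le CE_\Lambda(\sigma_i)$. Take the supremum over $u$ and square. ∎

**Proof of the upper bound in Theorem 1.** In both halves of Theorem 1 it suffices to treat large $X$. Put
$$
\lambda=\lambda_X,\qquad r=\lambda^{-1/3},\qquad\delta=\lambda^{-2/3+\eta},\qquad\Lambda=\lambda/(1-\delta).
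$$
Apply Lemma 6 with $R=r\Lambda$ and rescale. This gives a configuration $\sigma$ in $\{|x|\le r\}$ with
$$
E_\Lambda(\sigma)\le(\gamma_d+C\delta)W(\Lambda)D(\sigma).
$$
Place $\sigma$ in a normal chart at a fixed interior point. Apply Lemma 9 with $J=1$ and a fixed cutoff dilated to scale $r$. By (3),
$$
\kappa_X(M)\le\gamma_d+C\lambda^{-2/3+\eta}.\qquad∎
$$

## 4. The lower bound in Theorem 1

Let $\lambda=\lambda_X$ be large. In this section $\Lambda=(1-\delta)\lambda$, and
$$
\begin{array}{llll}
r=\lambda^{-1/3},&\delta=\lambda^{-2/3+\eta},&\tau=r^2&\text{if }\partial M=\emptyset,\\[2pt]
r=\lambda^{-1/2},&\delta=\lambda^{-1/4},&\tau=r&\text{if }\partial M\ne\emptyset .
\end{array}
$$

### 4.1. Localization

Fix a smooth $\psi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. We use two kinds of charts.

*Interior charts.* Take a maximal $r$-separated subset of $\{p:\operatorname{dist}(p,\partial M)\ge3r\}$, or of all of $M$ in the closed case. At each of its points use normal coordinates. Set $\psi_i=\psi(|x|/r)$ and $\Omega_i=\mathbb R^d$.

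*Boundary charts.* Take a maximal $r$-separated subset of $\partial M$ for its intrinsic metric. At each of its points use Fermi coordinates $(x',x_d)$: here $x_d$ is the distance to $\partial M$, and $x'$ gives the normal coordinates in $\partial M$ of the nearest boundary point. Set $\psi_i=\psi(|x'|/r)\,\psi(x_d/3r)$ and $\Omega_i=\{x_d\ge0\}$.

There are $O(r^{-d})$ charts. The supports have bounded overlap, and at every point some $\psi_i$ equals $1$. Put $\chi_i=\psi_i(\sum_k\psi_k^2)^{-1/2}$. Then
$$
\chi_i\ge0,\qquad\sum_i\chi_i^2=1,\qquad|\partial^\alpha\chi_i|\le C_\alpha r^{-|\alpha|}.
$$
Within distance $r$ of the boundary, every $\chi_i$ is independent of $x_d$. On $\operatorname{supp}\chi_i$ we have $g^{jk}=\delta_{jk}+O(\tau)$ and $\rho=1+O(\tau)$.

For an interior chart, let $\mathcal H_i=PW_\Lambda$. For a boundary chart, let $\mathcal H_i$ consist of the functions in $PW_\Lambda$ that are even in $x_d$. In both cases use the norm of $L^2(\Omega_i)$. By Plancherel and symmetry,
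$$
\|\partial^\alpha F_i\|_{L^2(\Omega_i)}\le\Lambda^{|\alpha|}\|F_i\|\qquad(F_i\in\mathcal H_i). \tag{7}
$$

Define
$$
T:\mathcal H=\bigoplus_i\mathcal H_i\to L^2(M),\qquad TF=\sum_i\chi_iF_i,\qquad Y=(1-P)T .
$$
By Cauchy–Schwarz, $|TF|^2\le\sum_i\mathbf 1_{\operatorname{supp}\chi_i}|F_i|^2$. Hence $\|T\|\le1+C\tau$.

Fix a configuration $\nu$ on $M$, and view $\nu_i=\chi_i\nu$ as a measure on $\Omega_i$. Let $e_i$ be the norm of $F_i\mapsto\int F_i\,d\nu_i$ on $\mathcal H_i$.

- For an interior chart, $e_i^2=E_\Lambda(\nu_i)$.
- For a boundary chart, let $\nu_i^\sharp$ be the sum of $\nu_i$ and its reflection in $\{x_d=0\}$. Then $e_i^2=\frac12E_\Lambda(\nu_i^\sharp)$ and $D(\nu_i^\sharp)\ge2D(\nu_i)$.

In either case (5) gives $e_i^2\ge\gamma_dW(\Lambda)D(\nu_i)$. Since $\sum_iD(\nu_i)=D(\nu)$, the finite number $\mathcal E=(\sum_ie_i^2)^{1/2}$ satisfies, by (3),
$$
\mathcal E^2\ge\gamma_dW(\Lambda)D(\nu)\ge(\gamma_d-C\delta)\,X\,D(\nu). \tag{8}
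$$

On the other hand, $\mathcal E$ is the norm on $\mathcal H$ of the functional $F\mapsto\sum_i\int F_i\,d\nu_i=\int TF\,d\nu$. Writing $TF=PTF+YF$, we get
$$
\mathcal E\le(1+C\tau)\,S_X(\nu)^{1/2}+\sup_{\|F\|\le1}\Big|\int YF\,d\nu\Big| . \tag{9}
$$
It remains to bound the last term.

### 4.2. Closed manifolds

Let $\|F\|\le1$ and $m>X$. By Plancherel,
$$
\langle TF,\varphi_m\rangle=(2\pi)^{-d}\sum_i\int_{|\xi|\le\Lambda}\widehat F_i(\xi)\,\overline{\widehat{\chi_i\rho\varphi_m}(\xi)}\,d\xi .
$$
In these integrals $|\xi|\le(1-\delta)\lambda_m$, and $\chi_i\rho$ is an $r$-bump. So Lemma 8 applies with $L=\lambda_m\ge\lambda$.

The number of charts and the volume of the frequency ball are bounded by fixed powers of $\lambda$. Hence $|\langle TF,\varphi_m\rangle|\le C_K\lambda_m^{-K}$ for every $K$. Summing over $m>X$ with (3) and (4) gives $\|YF\|_\infty\le C\lambda^{-1}$.

The last term of (9) is thus at most $C\lambda^{-1}|\nu|\le C\lambda^{-1}S_X(\nu)^{1/2}$. Combining (8) and (9) yields
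$$
\kappa_X(M)\ge\gamma_d-C\lambda^{-2/3+\eta}.
$$

### 4.3. Manifolds with boundary

Here we show that the last term of (9) is a small multiple of $\mathcal E$, and absorb it.

**Step 1: $Y$ is small in $L^2$.** Let $A$ act on each $\mathcal H_i$ as $-\sum_j\partial_j^2$. It maps $\mathcal H$ to itself, and $\|A\|\le\Lambda^2$.

The function $TF$ is smooth. It satisfies the Neumann condition, because in the boundary charts $F_i$ is even in $x_d$ and $\chi_i$ is independent of $x_d$ near $\partial M$. So $TF$ lies in the domain of $\Delta$. The Leibniz rule, (7) and bounded overlap give
$$
\|\Delta TF-TAF\|_2\le C(r\lambda^2+r^{-1}\lambda+r^{-2})\|F\|\le C\lambda^{3/2}\|F\| .
$$
The projection $P$ commutes with $\Delta$, and $\Delta\ge\lambda^2$ on the range of $1-P$. Therefore
$$
\lambda^2\|YF\|_2\le\|(1-P)\Delta TF\|_2\le\|YAF\|_2+C\lambda^{3/2}\|F\|\le\big(\Lambda^2\|Y\|+C\lambda^{3/2}\big)\|F\| .
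$$
Since $\lambda^2-\Lambda^2\ge\delta\lambda^2=\lambda^{7/4}$, it follows that $\|Y\|\le C\lambda^{-1/4}$.

**Step 2: derivatives.** By (7) and $r^{-1}\le\lambda$, we have $\|TF\|_{H^s}\le C_s\lambda^s\|F\|$ for every integer $s\ge0$. By (4), the same bound holds for $PTF$, and hence for $YF$.

Apply the interpolation inequality $\|u\|_{H^k}\le C\|u\|_2^{1-k/s}\|u\|_{H^s}^{k/s}$ with an integer $s\ge d/\eta$. Together with Step 1, it gives
$$
\max_{0\le k\le d}\lambda^{-k}\|YF\|_{H^k}\le C\lambda^{-1/4+\eta}\|F\| . \tag{10}
$$

**Step 3: a sampling estimate.** We claim that, for every $u\in C^\infty(M)$,
$$
\Big|\int u\,d\nu\Big|\le C\,\mathcal E\max_{0\le k\le d}\lambda^{-k}\|u\|_{H^k}. \tag{11}
$$
Tile $\Omega_i$ by the cubes $I$ of Lemma 5. That lemma, applied to $\nu_i$ or to $\nu_i^\sharp\ge\nu_i$, gives $\Lambda^d\sum_I\nu_i(I)^2\le Ce_i^2$. The Sobolev inequality on a cube gives
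$$
\sup_I|v|^2\le C\Lambda^d\sum_{|\alpha|\le d}\Lambda^{-2|\alpha|}\int_I|\partial^\alpha v|^2 .
$$
Take $v=\chi_iu$ and apply Cauchy–Schwarz over the pairs $(i,I)$:
$$
\Big|\int u\,d\nu\Big|=\Big|\sum_i\int\chi_iu\,d\nu_i\Big|\le C\,\mathcal E\Big(\sum_i\sum_{|\alpha|\le d}\Lambda^{-2|\alpha|}\|\partial^\alpha(\chi_iu)\|_{L^2(\Omega_i)}^2\Big)^{1/2}.
$$
The Leibniz rule, $r^{-1}\le\lambda\le2\Lambda$ and bounded overlap now give (11).

**Conclusion.** By (9), (10) and (11),
$$
(1-C\lambda^{-1/4+\eta})\,\mathcal E\le(1+Cr)\,S_X(\nu)^{1/2}.
$$
With (8), this gives $\kappa_X(M)\ge\gamma_d-C\lambda^{-1/4+\eta}$.

Since $\lambda\asymp X^{1/d}$ and $\eta$ is arbitrarily small, Theorem 1 is proved in both cases. ∎

## 5. Equal weights and quadrature

**Proof of Theorem 3.** If $\gamma_dX\le N$, the lower bound comes from the term $m=0$. Otherwise $X>N/\gamma_d\to\infty$, and it follows from Theorem 1.

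For the upper bound, note that $\mathfrak m(N,X)$ is nondecreasing in $X$. Replacing $X$ by $\max\{X,\lceil N/\beta_d\rceil\}$, it suffices to prove
$$
\mathfrak m(N,X)\le(1+o(1))\beta_dXN\qquad\text{when }N\le\beta_dX .
$$
In this range $X\to\infty$ with $N$, and every $o(1)$ below is uniform in $X$.

Fix $0<\delta<1/4$, and then a small $r$ with $C_0r^2\le\delta$. By Vitali's covering theorem, there are finitely many disjoint balls $B(p_i,r_i)$ in the interior of $M$, with $r_i\le r$ and total volume greater than $1-\delta$.

If $r$ is small enough, we can choose $0<s_i<r_i$ so that the Euclidean volumes $v_i=\omega_ds_i^d$ have sum $v\ge1-2\delta$. Fix smooth cutoffs $0\le b_i\le1$, supported in $B(p_i,r_i)$ and equal to $1$ on $B(p_i,s_i)$. These are $r$-bumps with constants independent of $N$ and $X$.

Put $\ell=(1+4\delta)\lambda_X$, and write $N=\sum_iN_i$ with integers $N_i=Nv_i/v+O(1)$. By (3), the number of points of $\mathcal L_\ell$ in $\{|x|<s_i\}$ is
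$$
(1+o(1))\beta_dW(\ell)v_i=(1+o(1))(1+4\delta)^d\beta_dXv_i .
$$
For large $N$ this exceeds $N_i$, because $\beta_dX\ge N$ and $(1+4\delta)(1-2\delta)>1$. So we can place $\sigma_{N_i,\ell}$ inside $B(p_i,s_i)$ using normal coordinates. Together these form a configuration of exactly $N$ points with unit weights.

Let $\Lambda=\lambda_X/(1-\delta)$. The ratio $t=\Lambda/\ell$ is a constant less than $1$, and each $N_i\to\infty$. Lemmas 9 and 7 give
$$
\mathfrak m(N,X)\le(1+C_1r^2+o(1))\,\beta_dW(\ell)N\le(1+C\delta+o(1))\,\beta_dXN,
$$
with $C$ independent of $\delta$. Since $\delta$ is arbitrary, the theorem follows. ∎

**Proof of Theorem 4.** (a) Let $\nu$ have $N$ points, and suppose $e=\operatorname{err}_X(\nu)<1$. Then $S_X(\nu)\le(1+e)^2$ and $D(\nu)\ge|\nu|^2/N\ge(1-e)^2/N$. Hence
$$
N\ge\Big(\frac{1-e}{1+e}\Big)^2\kappa_X(M)\,X,
$$
and Theorem 1 applies.

(b) Fix a small $\delta>0$, and then a small $r$ with $C_0r^2\le\delta$. From a finite cover of $M$ by balls of radius $r$, form a partition into sets with null boundaries. Take a smooth partition of unity $(h_i)$ subordinate to sufficiently thin neighbourhoods of the closures of these sets. Then each $h_i$ is supported in a ball $B(p_i,2r)$, and $\sum_i\operatorname{vol}(\operatorname{supp}h_i)\le1+\delta$.

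Put $\ell=\lambda_X/(1-\delta)$ and $n=\beta_dW(\ell)$. With $\rho_i$ the volume density in the normal chart at $p_i$, define
$$
\nu_X=\frac1n\sum_i\sum_{x\in\mathcal L_\ell}(h_i\rho_i)(x)\,\delta_{\exp_{p_i}x}.
$$
A fixed compact set of Lebesgue measure $w$ contains at most $(w+o(1))n$ points of $\mathcal L_\ell$. So $\nu_X$ has at most $(1+C\delta+o(1))\beta_dX$ points, with $C$ independent of $\delta$. For small $\delta$ and large $X$, this is at most $(\beta_d+\varepsilon)X$.

By Poisson summation,
$$
\int\varphi_m\,d\nu_X-\int\varphi_m\,d\mathrm{vol}=\sum_i\ \sum_{\xi\in\ell\mathcal L^\perp\setminus\{0\}}\widehat{h_i\rho_i\varphi_m}(\xi).
$$
For $m\le X$, every frequency in this sum satisfies $|\xi|\ge\ell\ge\lambda_m/(1-\delta)$. By Lemma 8, the sum is $O(\lambda_X^{-K})$ for every $K$, uniformly in $m\le X$. Summing the squares over $m$ and using (3) completes the proof. ∎
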